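\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\K}{{\rm K}}
\newcommand{\lev}{{\rm lev}}
\newcommand{\cA}{\mathcal{A}^{{\rm lev}}_{11}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Ch}{{\rm Ch}}
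\newcommand{\Fr}{{\rm Fr}}
\newcommand{\diag}{{\rm diag}}

\begin{document}
\title[Endoscopic lifts and Klein's cubic threefold]{A short construction of the endoscopic lifts attached to Klein's cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent{\bf Abstract.-}
Let $f$ and $g$ be the newforms of weights 2 and 4 on $\Gamma_0(11^2)$ with complex multiplication by $\Q(\sqrt{-11})$. Okazaki and Yamauchi proved that five twists of the generic endoscopic lift of $(f,g)$ live on the Siegel threefold $\cA$, which is birational to Klein's cubic threefold. We give a short proof. We form the theta lift with a translate of a self-dual lattice, and the Whittaker integral at the bad prime becomes the integral of $|W|^2$ over an open set. No double cosets have to be enumerated, and the argument works at any level. We also prove their two companion theorems, on the $L$-function of the cubic and on the cohomology of $\cA$.
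\par}

\section{Introduction}
For a positive integer $N$, consider the following subgroup of $\Sp_2(\Z)\subset\GL_4(\Z)$:
\[
\K(N)^\lev=\left\{\gamma\in\Sp_2(\Z)\ \middle|\ \gamma-1_4\in
\begin{bmatrix}
\Z&\Z&\Z&N\Z\\ N\Z&N\Z&N\Z&N^2\Z\\ \Z&\Z&\Z&N\Z\\ \Z&\Z&\Z&N\Z
\end{bmatrix}\right\}.
\]
The same congruences define $\K(N)^\lev_p\subset\Sp_2(\Z_p)$, and we put $\K(N)^\lev_\A=\prod_p\K(N)^\lev_p$. The threefold $\cA=\K(11)^\lev\bs\mathbb{H}_2$ classifies $(1,11)$-polarized abelian surfaces with canonical level structure. By Gross and Popescu \cite{GP}, it is birational to Klein's cubic
\[
X:\ x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0=0 .
\]

Let $K=\Q(\sqrt{-11})$ and $\p=(\sqrt{-11})$. Every ideal of $K$ prime to $\p$ has a unique generator which is a square modulo $\p$. Assigning this generator to the ideal defines a gr\"o{\ss}encharacter $\mu$. Let $f\in S_2(\Gamma_0(11^2))$ and $g\in S_4(\Gamma_0(11^2))$ be the newforms attached to $\mu$ and $\mu^3$. We write $\pi_f,\pi_g$ for their unitary automorphic representations and $\rho_f,\rho_g$ for their $\ell$-adic representations, so that the trace of the geometric Frobenius $\Fr_p$ is the $p$-th Fourier coefficient. Fix a character $\chi$ of order 5 and conductor 11. All $L$-functions are products over all finite primes.

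The three theorems below are due to Okazaki and Yamauchi \cite{OY}. The first one motivates the construction.

\begin{theorem}\label{thm:L}
For every prime $\ell$ we have $H^3_{\rm et}(X_{\bQ},\bQ_\ell)\simeq\bigoplus_{i=0}^4(\rho_f\otimes\chi^i)(-1)$. Hence
\[
L(s,H^3_{\rm et}(X_{\bQ},\Q_\ell))=\prod_{i=0}^4L(s-1,f\otimes\chi^i),
\]
including the factor at $11$, and this function does not depend on $\ell$.
\end{theorem}

The second is the main theorem, and the purpose of this paper is to simplify its proof.

\begin{theorem}\label{thm:main}
For $0\le i\le4$ there is an irreducible, globally generic, cuspidal automorphic representation $\Pi_i$ of $\GSp_2(\A)$, with $\Pi_{i,\infty}$ the discrete series of Blattner parameter $(3,-1)$, such that

\smallskip\noindent
{\rm (i)} $\Pi_i$ contains a non-zero right $\K(11)^\lev_\A$-invariant form $F_i$;

\smallskip\noindent
{\rm (ii)} Novodvorsky's spinor $L$-function of $\Pi_i$ equals $L(s,\pi_f\otimes\chi^i)L(s,\pi_g\otimes\chi^i)$. Equivalently, $L(s-\frac32,\Pi_i,{\rm spin})=L(s-1,f\otimes\chi^i)L(s,g\otimes\chi^i)$.
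\end{theorem}

Our strategy is the following. As in \cite{OY}, $\Pi_0$ is the $\theta$-lift of $(\pi_f,\pi_g)$ from the quadratic space $({\rm M}_2,\det)$, and the $\Pi_i$ are its twists. The difficulty is (i). One needs a Schwartz--Bruhat function at $p=11$ which is fixed by $\K(p)^\lev_p$ and has a non-zero Whittaker integral. We take the characteristic function of
\[
{\rm M}_2(\Z_p)\oplus\big(p^{-1}1_2+{\rm M}_2(\Z_p)\big).
\]
The Whittaker integral involves $W_1(h_1)\ol{W_2(h_2)}$, where $W_1,W_2$ are Whittaker functions of $\pi_{f,p},\pi_{g,p}$. The second summand forces $h_1^{-1}h_2$ into the principal congruence subgroup of level $p$. Since $\pi_{f,p}\simeq\pi_{g,p}$, we can take for $W_1$ and $W_2$ one function $W$ fixed by that subgroup. The integrand is then $|W(h_1)|^2$, so the integral is positive.

The third theorem compares $X$ with $\cA$. Here $H^3_{{\rm et},!}$ is the image of $H^3_{{\rm et},c}$ in $H^3_{\rm et}$.

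\begin{theorem}\label{thm:comp}
{\rm (i)} The forms $F_i$ can be chosen so that they define linearly independent classes $[F_i]$ of type $(2,1)$ in $H^3_{\rm cusp}(\cA,\C)$. Thus, for any basis $\omega_0,\dots,\omega_4$ of $H^{2,1}(X)$, the map
\[
H^3_{\rm dR}(X_\C)\longrightarrow H^3_{\rm cusp}(\cA,\C),\qquad \omega_i\mapsto[F_i],\quad\ol{\omega_i}\mapsto\ol{[F_i]},
\]
is injective and respects the Hodge decompositions.

\smallskip\noindent
{\rm (ii)} No $\rho_g\otimes\chi^i$ is a subquotient of $H^3_{{\rm et},!}((\cA)_{\bQ},\bQ_\ell)$. That is, $\pi_g\otimes\chi^i$ makes no contribution to the $L$-function of this group.
\end{theorem}

Let us relate these proofs to earlier work. The choice of $g$, the isomorphism $\pi_{f,11}\simeq\pi_{g,11}$ and the use of a Whittaker coefficient come from \cite{OY}. The unfolding of that coefficient goes back to Howe and Piatetski-Shapiro \cite{HPS}. In \cite{OY} the integral at 11 is split along four families of double cosets. These are treated using the support of a supercuspidal new vector, cancellation of additive characters and an Atkin--Lehner sign, and the last family yields a sum of squared absolute values. With our data the whole integral has this shape from the start, and none of those steps is needed. Translated lattices are, of course, the classical device of theta series with characteristics.

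A second route to Theorem \ref{thm:main}-(i) is to identify $\Pi_{0,11}$ in R\"osner's tables of parahoric restrictions \cite{Roe}. That work gives more precise information in depth zero. It uses Moy--Prasad theory, and it separates the generic from the non-generic member of the relevant packet by an endoscopic character identity and the character table of $\GSp_2(\F_q)$. We use none of this. Explicit Schwartz--Bruhat functions for the different problem of paramodular vectors are given in \cite{Ok} and \cite{JR}.

From the theory of $\GSp_2$ we quote only general facts on which \cite{OY} also relies: Propositions \ref{prop:theta} and \ref{prop:Nov}, and the description of cuspidal cohomology. None of them concerns fixed vectors at a ramified prime. No result of \cite{OY} is assumed. Our proof of Theorem \ref{thm:L} uses the familiar method of eigenspaces for diagonal symmetries, together with two congruences for point counts. It replaces the Fano surface, the intermediate Jacobian and Serre's modularity conjecture, all used in \cite{OY}. For Theorem \ref{thm:comp}-(ii) we follow the idea of \cite{OY}.

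Sections 2, 3 and 4 prove Theorems \ref{thm:L}, \ref{thm:main} and \ref{thm:comp} respectively, and Section 5 contains two remarks. Section 3 can be read without Section 2.

\section{The $L$-function of Klein's cubic}
We first check that $X$ is smooth over $\Z[1/11]$. At a singular point we have $2x_ix_{i+1}+x_{i-1}^2=0$ for all $i\in\Z/5\Z$. The monomials $m_i=x_i^2x_{i+1}$ then satisfy $m_{i-1}=-2m_i$, so $0=\sum m_i=11m_4$. Thus some $x_i$ vanishes. Then $x_{i-1}$ vanishes, and so do all the coordinates, which is absurd.

As for any smooth cubic threefold, $M=H^3_{\rm et}(X_{\bQ},\bQ_\ell)$ has dimension 10, we have $h^{2,1}=h^{1,2}=5$, and the remaining cohomology is spanned by the powers of the hyperplane class. The group $C$ of 11-th roots of unity acts on $X$ by $x_i\mapsto\zeta^{(-2)^i}x_i$. Each $\zeta\ne1$ fixes exactly the five coordinate points, so its trace on $M$ is $4-5=-1$ by the Lefschetz formula. Hence
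\begin{equation}\label{eq:lines}
M=\bigoplus_{\lambda\ne1}M_\lambda,\qquad\dim M_\lambda=1,
\end{equation}
where $\lambda$ runs over the non-trivial characters of $C$.

\begin{proof}[Proof of Theorem \ref{thm:L}]
The lines \eqref{eq:lines} are stable under the Galois group of $\Q(\zeta_{11})$, so $M$ is semisimple. By Chebotarev's theorem it suffices to show that
\begin{equation}\label{eq:trace}
{\rm tr}(\Fr_p\mid M)=p\,a_p(f)\sum_{i=0}^4\chi^i(p)\qquad(p\ne11,\ell).
\end{equation}
If $p\not\equiv1\bmod11$, then $\Fr_p$ moves every line $M_\lambda$, so the left side is zero. So is the right side, because either $\chi(p)\ne1$, or $p\equiv-1\bmod 11$ and $p$ is inert in $K$.

Let $p\equiv1\bmod11$. Then $\Fr_p$ acts on each $M_\lambda$ by a scalar. It commutes with the cyclic shift of the coordinates, which permutes the lines in two orbits $\{M_{\lambda^r}\mid r\in(\F_{11}^\times)^2\}$. Let $pa$ and $pb$ be the scalars on the two orbits. Poincar\'e duality pairs $M_\lambda$ with $M_{\lambda^{-1}}$, which lies in the other orbit. Hence $ab=p$.

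Take $\zeta\in\F_p^\times$ of order 11, and $\xi\in\ol{\F}_p$ with $\xi^{p-1}=\zeta^{-1}$. The substitution $x_i=\xi^{(-2)^i}y_i$ $(0\le i\le4)$ turns $\zeta\Fr_p$ into the Frobenius of the cubic
\[
y_0^2y_1+y_1^2y_2+y_2^2y_3+y_3^2y_4+\xi^{33}y_4^2y_0=0,
\]
which is defined over $\F_p$. By the Chevalley--Warning theorem, its number of points is $1$ modulo $p$. So $\zeta\Fr_p$, and likewise $\zeta^{-1}\Fr_p$, has trace in $p\Z$ on $M$. In terms of the Gauss period $\eta=(-1+\sqrt{-11})/2$, this says
\[
a\eta+b\ol\eta\in\Z,\qquad a\ol\eta+b\eta\in\Z .
\]
Adding and subtracting, we find $a+b\in\Z$ and $(a-b)\sqrt{-11}\in\Z$. Thus $a$ and $b$ are conjugate integers of $K$ of norm $p$.

Finally, $C$ acts on $X(\F_p)$ with five fixed points, so
\[
5\equiv\#X(\F_p)=1+p+p^2+p^3-5p(a+b)\pmod{11}.
\]
Since $a\equiv b\bmod\p$, this gives $a\equiv b\equiv1\bmod\p$. Therefore $a$ and $b$ are the values of $\mu$ at the two primes above $p$, and \eqref{eq:trace} follows. As $\rho_f$ is induced from the $\ell$-adic character attached to $\mu$, the isomorphism gives the stated Euler factors at all primes.
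\end{proof}

\section{Cusp forms fixed by $\K(N)^\lev_\A$}
Let $c$ be the similitude character of $\GSp_2$. For $A\in\GL_2$ and symmetric $B=(b_{ij})$, put
\[
m(A)=\begin{bmatrix}A&0\\0&{}^tA^{-1}\end{bmatrix},\quad
n(B)=\begin{bmatrix}1_2&B\\0&1_2\end{bmatrix},\quad
n^-(B)=\begin{bmatrix}1_2&0\\B&1_2\end{bmatrix},\quad
J=\begin{bmatrix}0&1_2\\-1_2&0\end{bmatrix}.
\]
Let $V={\rm M}_2$, with the quadratic form $\det$ and the pairing $\langle x,y\rangle=\det(x+y)-\det x-\det y$. The lattice $L_p={\rm M}_2(\Z_p)$ is self-dual. Let $\psi$ be the standard character of $\Q\bs\A$. In the Weil representation $r$ of $\Sp_2(\Q_v)$ on $\mathcal{S}(V(\Q_v)^2)$, the element $J$ acts by the Fourier transform, and
\begin{align*}
r(m(A))\vp(x)&=|\det A|^2\vp(x\cdot A),\\
r(n(B))\vp(x)&=\psi_v\big(b_{11}\det x_1+b_{12}\langle x_1,x_2\rangle+b_{22}\det x_2\big)\vp(x).
\end{align*}
Here $x\cdot A=(a_{11}x_1+a_{21}x_2,\ a_{12}x_1+a_{22}x_2)$. The group
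\[
H={\rm SO}(V)=\{(h_1,h_2)\in\GL_2\times\GL_2\mid\det h_1=\det h_2\}/\GL_1
\]
acts on $V^2$ on the right by $\rho(h)x=(h_1^{-1}x_1h_2,\ h_1^{-1}x_2h_2)$.

Let $\pi_1$ and $\pi_2$ be cuspidal representations of $\PGL_2(\A)$ generated by newforms of weights 2 and 4. Both are stable under complex conjugation. For $f_j\in\pi_j$ and $\vp=\otimes_v\vp_v$, put
\begin{equation}\label{eq:theta}
\theta(\gamma)=\int_{H(\Q)\bs H(\A)}\sum_{x\in V(\Q)^2}(r(\gamma)\vp)(\rho(h)x)\,f_1(h_1)\ol{f_2(h_2)}\,dh,\qquad\gamma\in\Sp_2(\A).
\end{equation}
The theta series has moderate growth, with a bound given by a Schwartz seminorm of $\vp_\infty$, and the cusp forms decrease rapidly. So \eqref{eq:theta} converges absolutely and is continuous in $\vp_\infty$, locally uniformly in $\gamma$. We quote the following two standard results.

\begin{prop}[\cite{HPS}, \cite{Ro}; for (b) \cite{HK}; for (c) \cite{GT}]\label{prop:theta}
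The $\theta$-lift $\Pi=\Theta(\pi_1\boxtimes\pi_2)$ from ${\rm GSO}(V)$ is an irreducible cuspidal automorphic representation of $\GSp_2(\A)$, and the following hold.

\smallskip\noindent
{\rm (a)} If $\vp_\infty$ is a polynomial times the standard Gaussian, then $\theta$ is the restriction of a form in $\Pi$.

\smallskip\noindent
{\rm (b)} $\Pi_\infty$ is the discrete series whose restriction to $\Sp_2(\R)$ is the sum of those with Blattner parameters $(3,-1)$ and $(1,-3)$.

\smallskip\noindent
{\rm (c)} If $\pi_{1,p}$ and $\pi_{2,p}$ are unramified, so is $\Pi_p$, and its Satake parameter is the sum of theirs. If $\pi_{1,p}\simeq\pi_{2,p}$ is supercuspidal, then $\Pi_p$ is a constituent of the Klingen induced representation $1\rtimes\pi_{1,p}$.
\end{prop}

\begin{prop}[\cite{Nov}, \cite{TB}]\label{prop:Nov}
Let $\tau$ be an irreducible generic representation of $\GSp_2(\Q_p)$. If $\tau$ is unramified, Novodvorsky's factor $L(s,\tau,{\rm spin})$ is the degree four Euler factor of its Satake parameter. If $\tau$ is a constituent of a representation induced from a supercuspidal representation of the Klingen Levi subgroup, the factor is $1$.
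\end{prop}

Part (c) and Proposition \ref{prop:Nov} will be used only to read off the $L$-function.

Now fix $N\ge1$. For every prime $p$ we take the characteristic function
\begin{equation}\label{eq:phi}
\vp_p=\Ch\big(L_p\oplus(N^{-1}1_2+L_p)\big).
\end{equation}

\begin{lemma}\label{lem:inv}
The function $\vp_p$ is fixed by $\K(N)^\lev_p$.
\end{lemma}
\begin{proof}
Three kinds of elements of $\K(N)^\lev_p$ visibly fix $\vp_p$.
\begin{itemize}
\item Those of the form $m(A)$, because $(0,N^{-1})A\equiv(0,N^{-1})\bmod\Z_p^2$.
\item Those of the form $n(B)$, because $N\mid b_{12}$ and $N^2\mid b_{22}$, while $x_1,Nx_2\in L_p$ on the support of $\vp_p$.
\item All $n^-(B)=J^{-1}n(-B)J$ with $B$ integral. Indeed $\vp_p$ is periodic under $L_p^2$, so its Fourier transform is supported on $L_p^2$.
\end{itemize}
These elements generate the group. For $p\nmid N$ the group is $\Sp_2(\Z_p)$, and this is well known. Let $p\mid N$ and $\gamma\in\K(N)^\lev_p$. Then $\det\gamma\equiv\gamma_{11}\gamma_{33}-\gamma_{13}\gamma_{31}\bmod p$, so $\gamma_{11}$ or $\gamma_{31}$ is a unit. After multiplying on the left by $n(\diag(1,0))$ if necessary, $\gamma_{11}$ is a unit. The upper left block $A$ of $\gamma$ then lies in $\GL_2(\Z_p)$, so $\gamma=n^-(B')m(A)n(B)$ with $B,B'$ integral. The first two factors lie in $\K(N)^\lev_p$, hence so does the third.
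\end{proof}

Next we recall the Whittaker coefficient of $\theta$, with a proof in order to fix conventions. Put
\[
e=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad u(s)=1_2+se,\qquad Z=\{u(s)\}\subset\PGL_2,
\]
and
\[
\W(\theta)=\int_{\Q\bs\A}\int_{(\Q\bs\A)^3}\theta\big(n(B)\,m(u(s/N))\big)\,\psi(-N^{-2}b_{22}-s)\,dB\,ds .
\]
This is the Fourier coefficient for a non-degenerate character of a maximal unipotent subgroup. Suppose that $W_j(h)=\int_{\Q\bs\A}f_j(u(s)h)\psi(-s)\,ds$ factors as $\prod_vW_{j,v}(h_v)$. We normalize the $p$-adic measures so that the integral points have volume one, and use product measures on $H(\A)$.

\begin{lemma}\label{lem:unfold}
We have $\W(\theta)=\prod_vI_v$, where $I_v$ is the absolutely convergent integral
\begin{equation}\label{eq:I}
I_v=\int_{Z(\Q_v)\bs\PGL_2(\Q_v)}\int_{\SL_2(\Q_v)}\vp_v(h^{-1}ehy,\ N^{-1}y)\,W_{1,v}(h)\ol{W_{2,v}(hy)}\,dy\,dh .
\end{equation}
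\end{lemma}
\begin{proof}
The integral over $B$ retains the terms of \eqref{eq:theta} with
\begin{equation}\label{eq:orbit}
\det x_1=\langle x_1,x_2\rangle=0,\qquad\det x_2=N^{-2}.
\end{equation}
Those with $x_1=0$ do not depend on $s$, so the integral against $\psi(-s)$ removes them. The others form one $H(\Q)$-orbit. Indeed we can move $x_2$ to $N^{-1}1_2$, and then $x_1$ is non-zero with zero trace and determinant, hence conjugate to $e$. The stabilizer of $x^0=(e,N^{-1}1_2)$ is $Z$, embedded diagonally. Since $e^2=0$, we have $x^0\cdot u(s/N)=\rho(1,u(s))x^0$. Unfolding the sum and replacing $h_2$ by $u(-s)h_2$, we obtain
\[
\W(\theta)=\int_{Z(\Q)\bs H(\A)}\vp(\rho(h)x^0)\,f_1(h_1)\int_{\Q\bs\A}\ol{f_2(u(-s)h_2)}\,\psi(-s)\,ds\,dh .
\]
The inner integral is $\ol{W_2(h_2)}$. Integration over $Z(\Q)\bs Z(\A)$ then replaces $f_1$ by $W_1$. Finally write $(h_1,h_2)=(h,hy)$ with $y\in\SL_2(\A)$. The absolute convergence of \eqref{eq:theta} justifies each step.
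\end{proof}

We now come to the main point.

\begin{theorem}\label{thm:general}
Assume that the conductors of $\pi_1$ and $\pi_2$ divide $N^2$, and that $\pi_{1,p}\simeq\pi_{2,p}$ for every $p\mid N$. Then $\Theta(\pi_1\boxtimes\pi_2)$ contains a right $\K(N)^\lev_\A$-invariant form $F$ with $\W(F)\neq0$.
\end{theorem}
\begin{proof}
Let $\beta_{j,p}$ be the new vector in the $\psi_p$-Whittaker model of $\pi_{j,p}$. It is fixed by $\Gamma_0(N^2)_p$ and can be normalized by $\beta_{j,p}(1)=1$ (see \cite{Ca}, \cite{Sch}). Take
\[
W_{j,p}(h)=\beta_{j,p}\big(h\,\diag(N,1)\big).
\]
This function is right invariant under $\Gamma(N)_p=\SL_2(\Q_p)\cap(1_2+NL_p)$.

By \eqref{eq:phi}, the factor $\vp_p(h^{-1}ehy,N^{-1}y)$ in \eqref{eq:I} is non-zero exactly when $y\in\Gamma(N)_p$ and $h^{-1}eh\in L_p$. For $h=u(s)\diag(a,1)k$ with $k\in\GL_2(\Z_p)$, the second condition says $|a|_p\ge1$. Hence
\begin{equation}\label{eq:key}
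I_p={\rm vol}(\Gamma(N)_p)\int_{|a|_p\ge1}W_{1,p}(h)\ol{W_{2,p}(h)}\,dh .
\end{equation}
If $p\nmid N$, the spherical functions $W_{j,p}(\diag(a,1)k)$ vanish for $|a|_p>1$ and equal $1$ for $|a|_p=1$, so $I_p=1$. If $p\mid N$, then $W_{1,p}=W_{2,p}$. The integrand in \eqref{eq:key} is then $|W_{1,p}(h)|^2$, which is locally constant and equals $1$ at $h=\diag(N^{-1},1)$. So $I_p>0$.

At the real place choose $W_{j,\infty}$ with $W_{j,\infty}(1)=1$. The orbit $Z(\R)\bs H(\R)$ of $x^0$ is the locally closed subset of $V(\R)^2$ given by \eqref{eq:orbit} and $x_1\ne0$. On it, $W_{1,\infty}(h_1)\ol{W_{2,\infty}(h_2)}$ is a continuous function with value $1$ at $x^0$. A non-negative bump function $\vp_\infty$ concentrated near $x^0$ therefore gives $I_\infty\ne0$, and so $\W(\theta)\ne0$. Polynomials times the Gaussian are dense in the Schwartz space, so one of them also gives $\W(\theta)\ne0$.

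By Lemma \ref{lem:inv}, this $\theta$ is right $\K(N)^\lev_\A$-invariant. Extend it to a form in $\Theta(\pi_1\boxtimes\pi_2)$ by Proposition \ref{prop:theta}-(a), and average over $\K(N)^\lev_\A$. The resulting form $F$ still restricts to $\theta$.
\end{proof}

It remains to check the hypothesis for $f$ and $g$.

\begin{lemma}\label{lem:CM}
We have $\pi_{f,11}\simeq\pi_{g,11}$, and this representation is supercuspidal.
\end{lemma}
\begin{proof}
Let $\nu$ be the $\p$-component of the unitary idele class character attached to $\mu$, and let $\sigma$ be the conjugation of $K_\p/\Q_{11}$. The two representations are the dihedral ones attached to $\nu$ and $\nu^3$. Since $\pi_f$ has trivial central character, $\nu$ is trivial on norms, that is, $\nu^\sigma=\nu^{-1}$. On units $\nu$ is the quadratic residue character, and $\nu(\sqrt{-11})^2=\nu(-1)\nu(11)=-1$. So $\nu$ has order 4, and $\nu^3=\nu^\sigma\ne\nu$. Conjugate characters give isomorphic representations, and these are supercuspidal when the two characters differ \cite[\S4]{JL}.
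\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $N=11$ to $\Pi=\Theta(\pi_f\boxtimes\pi_g)$, and put
\[
\Pi_i=(\chi^i\circ c)\otimes\Pi,\qquad F_i=(\chi^i\circ c)\,F .
\]
Since $c$ is trivial on $\Sp_2(\A)$, each $F_i$ is right $\K(11)^\lev_\A$-invariant and $\W(F_i)=\W(F)\ne0$. This proves (i) and the genericity. As $\chi$ has odd order, $\chi_\infty$ is trivial, and $\Pi_{i,\infty}$ is given by Proposition \ref{prop:theta}-(b). By Propositions \ref{prop:theta}-(c) and \ref{prop:Nov}, the two sides of (ii) have the same factor at each $p\ne11$. By the same results and Lemma \ref{lem:CM}, both have the factor $1$ at $11$.
\end{proof}

\section{The cohomology of $X$ and of $\cA$}
Write $\Pi_\infty|_{\Sp_2(\R)}=D^+\oplus D^-$. The group $H^3_{\rm cusp}(\cA,\C)$ is the third $(\mathfrak{sp}_2,{\rm U}(2))$-cohomology of the space of cusp forms on $\K(11)^\lev\bs\Sp_2(\R)$, and that space is semisimple. With suitable labels, each copy of $D^+$ in it contributes a line of type $(2,1)$, and each copy of $D^-$ a line of type $(1,2)$; see \cite{OS}.

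The five representations $\Pi_i$ have the same restriction to $\Sp_2(\A)$. So the independence of the classes $[F_i]$ depends on the choice of the $F_i$, and it needs an argument.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
(i) Let $\theta$ be the function constructed in Section 3 for $(\pi_f,\pi_g)$ and $N=11$. For $b\in\Z_{11}$ put $z(b)=n(\diag(0,11b))\in\Sp_2(\Z_{11})$. On the support of $\vp_{11}$ we have $11\det x_2\in11^{-1}+\Z_{11}$. Hence $z(b)$ acts on $\theta$ by $\psi_{11}(b/11)$.

The $(\mathfrak{sp}_2,{\rm U}(2))$-module generated by $\theta$ contains a copy $D$ of $D^+$ or of $D^-$. Conjugation by $\diag(1,1,-1,-1)\in\GSp_2(\Q)$ preserves $\Pi$ and $\K(11)^\lev_\A$, exchanges $D^+$ and $D^-$, and inverts $z(b)$. So we may assume that $D\simeq D^+$, and that $z(b)$ acts on $D$ by $\psi_{11}(\pm b/11)$ with a fixed sign.

For $a=1,\dots,5$, let $D_a$ be the right translate of $D$ by $m(\diag(1,a))^{-1}\in\Sp_2(\Z_{11})$. This element normalizes $\K(11)^\lev_{11}$, so $D_a$ consists of $\K(11)^\lev_\A$-invariant functions. On $D_a$ the element $z(b)$ acts by $\psi_{11}(\pm a^2b/11)$. These five characters are distinct, so the sum of the $D_a$ is direct. By strong approximation, it embeds in the space of cusp forms on $\K(11)^\lev\bs\Sp_2(\R)$.

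Extend a non-zero vector in the minimal ${\rm U}(2)$-type of $D_{i+1}$ to an invariant form $F_i\in\Pi_i$, by averaging and twisting as in Section 3. Let $[F_i]$ span the line contributed by $D_{i+1}$. These five classes are independent and of type $(2,1)$. Their complex conjugates are independent and of type $(1,2)$.

(ii) We omit the coefficients $\bQ_\ell$ and the base change to $\bQ$. It suffices to treat $H^3_c(\cA)$. By \cite{GP}, $X$ and $\cA$ have a common dense open subvariety $U$ over some number field $k$. The complements $S=\cA\setminus U$ and $S'=X\setminus U$ have dimension at most 2, and there are exact sequences
\[
H^3_c(U)\to H^3_c(\cA)\to H^3_c(S),\qquad H^2_c(S')\to H^3_c(U)\to H^3(X).
\]
Take a prime $p\ne\ell$ which splits completely in $k(\zeta_{11})$, so large that these groups agree with those of the reductions at a place above $p$.

The eigenvalues of $\Fr_p$ on $H^2_c(S')$ have absolute value at most $p$, since $H^j_c$ has weights at most $j$ \cite[\S3.3]{De}. Those on $H^3_c(S)$ are $p$ times algebraic integers, since on $H^j_c$ of a variety of dimension at most $d\le j$ they are divisible by $p^{j-d}$ \cite[5.2.2]{SGA}. Those on $H^3(X)$ are $p$ times algebraic integers by Section 2. Hence every eigenvalue on $H^3_c(\cA)$ of absolute value $p^{3/2}$ is divisible by $p$.

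On the other hand, $\Fr_p$ has an eigenvalue $a^3$ on $\rho_g\otimes\chi^i$, where $(a)$ is one of the two primes of $K$ above $p$. It has absolute value $p^{3/2}$ and is not divisible by $p$.
\end{proof}

\section{Further remarks}
\begin{remark}
The prime 11 matters only for the geometry. Let $q>3$ be a prime with $q\equiv3\bmod4$. Let $\mu$ be a gr\"o{\ss}encharacter of $\Q(\sqrt{-q})$ with $\mu((a))=a$ whenever $a$ is a non-zero square modulo $\sqrt{-q}$. Lemma \ref{lem:CM} and the proof of Theorem \ref{thm:comp}-(i) apply with $q$ in place of 11. So the lift of the pair attached to $(\mu,\mu^3)$ contributes at least $(q-1)/2$ dimensions to the cuspidal $(2,1)$-cohomology of $\K(q)^\lev\bs\mathbb{H}_2$.
\end{remark}

\begin{remark}
In Theorem \ref{thm:general} the common component at $p\mid N$ may be a principal series, special or supercuspidal representation. It may have positive depth, and $p$ may be 2. The argument gives existence only. It does not determine the dimension of the space of fixed vectors, for which one should consult \cite{Roe} in depth zero.
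\end{remark}

\end{document}
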